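\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,%
    nofootinbib,groupedaddress]{revtex4}

\usepackage{times,mathptmx,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\lem}[1]{Lemma~\ref{#1}}
\newcommand{\cor}[1]{Corollary~\ref{#1}}
\newcommand{\Step}[1]{\noindent \emph{Step #1.}}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}

\begin{document}
\title{The necessity of special moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random variable $Y$ has special moments if any finite number of its moments
can be matched by a linear combination of independent, unbiased Bernoulli
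variables.  Kuperberg showed that the uniform distribution has this property,
used it with binary codes to attain Stroud's cubature bound on the cube up to
a constant, and conjectured that the property is rare.  We find all
distributions with special moments, for Bernoulli summands and for any other
centered summands, and we prove a precise form of the conjecture.

We then prove a converse to the cubature theorem.  If $Y$ does not have
special moments, then for large $t$ every positive formula of degree $t$ for
$n$ copies of $Y$ which is assembled from binary codes of length at least $n$
has size at least $n^{(1/2+\delta)t-O(1)}$, where $\delta > 0$ depends only on
$Y$.  There may be any number of codes, linear or not, placed by arbitrary
affine maps.  The bound is $n^{5t/8-O(1)}$ for the sphere and $n^{2t/3-O(1)}$
for the simplex.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

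The binary digits of a uniformly random number are independent, so a uniform
variable on $[-1,1]$ is an infinite linear combination of independent signs.
Kuperberg \cite{K:moments} showed that $s$ signs already suffice to match its
first $2s$ moments.  He asked when the moments of one variable $Y$ can be
matched by a linear combination of independent copies of another variable $X$.
He observed that a Gaussian $Y$ cannot be matched by a non-Gaussian $X$, and
he conjectured that most absolutely continuous $Y$ cannot be matched by signs.
In this article we will answer the question when all orders are required. We
will also show that the answer decides whether binary codes can give cubature
formulas of optimal order.

All of our random variables have finite moments of all orders.  Throughout,
$X$ is a non-Gaussian variable with mean 0 and variance 1, and
$X_1,X_2,\ldots$ are independent copies of it.  Say that $Y$ is
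\emph{$X$-special} if for every $t$, some finite sum
$$\tX = a_1X_1 + a_2X_2 + \cdots + a_mX_m$$
has the same first $t$ moments as $Y$.  Both $m$ and the coefficients may
depend on $t$.  When $X = \pm 1$ is Bernoulli, we just say that $Y$ is
\emph{special}.

\begin{theorem} A random variable $Y$ is $X$-special if and only if it has
the same moments as
\eq{e:form}{\sigma G + \sum_{j=1}^\infty a_jX_j,
    \qquad \sum_{j=1}^\infty a_j^2 < \infty,}
where $G$ is an independent standard Gaussian, and either $\sigma = 0$ or
infinitely many $a_j$ are non-zero.
\label{th:class} \end{theorem}

For example, let $U$ be uniform on $[-1,1]$ and let $X$ be Bernoulli.  Then
neither $G$ nor $G+X$ is special, but $G+\epsilon U$ is special for every
$\epsilon > 0$.  Kuperberg's conjecture is informal, and the following
corollary confirms three readings of it.

\begin{corollary} Let $X$ be Bernoulli.
\begin{enumerate}
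\item The special densities form a closed, nowhere dense subset of the even
probability densities on $[-1,1]$, in the $L^1$ topology.
\item A density proportional to $(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$ has a
special translate only if $\alpha = \beta = 0$.
\item If we allow vector coefficients, the uniform measure on a convex body in
$\R^d$ has a special translate only if the body is a parallelepiped.
\end{enumerate}
\label{c:rare} \end{corollary}

The motivation for special moments is numerical integration.  A \emph{positive
cubature formula of degree $t$} for a probability measure on $\R^n$ is a
finitely supported probability measure with the same moments up to degree $t$.
Fix $t$ and let $n \to \infty$.  For the classical measures, every formula has
$\Omega(n^{\lfloor t/2 \rfloor})$ points.  This is Stroud's bound
\cite{Stroud}; on the sphere it is the bound of Delsarte, Goethals, and Seidel
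\cite{DGS}.  Formulas with negative weights attain this order for product
measures \cite{NR} and for the sphere \cite{Dillon}. Kuperberg
\cite{K:cubature} attained it on the cube with equal weights, by replacing the
independent signs in his matching theorem with the words of a dual BCH code.
Victoir \cite{Victoir} independently thinned formulas with orthogonal arrays.
A union of two thinned pieces also attains the optimal order on the sphere in
degree 5 \cite{K:cubature,Victoir}.  In general degree, however, the bounds in
\cite{K:cubature} are only $O(n^{t-2})$ for the sphere (with $t$ odd) and
$O(n^{t-1})$ for the simplex.

One might hope to close this gap by using many codes, or longer codes, or
codes in general position.  The next definition allows all of these at once.
A \emph{code rule} of length $\ell$ and strength $t$ is a random vector
\eq{e:rule}{Z = v_0 + \xi_1v_1 + \xi_2v_2 + \cdots + \xi_\ell v_\ell,}
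where the $v_g \in \R^n$ are arbitrary, and $\xi = (\xi_1,\ldots,\xi_\ell)$
takes finitely many values and has the same joint moments as
$(X_1,\ldots,X_\ell)$ up to degree $t$.  Its \emph{size} is the number of
values of $\xi$.  When $X$ is Bernoulli, $\xi$ can be a random row of any
binary orthogonal array of strength $t$, linear or not, weighted or not.  A
\emph{code formula} of degree $t$ is a positive formula of degree $t$ which is
given as a finite mixture of code rules of strength $t$.  Its size is the sum
of their sizes, so that points are counted with multiplicity.  A single point
is a rule of length 0, and so we need a measure of how much a formula relies
on codes.  Say that it has \emph{length at least $\ell$} if at least half of
its weight lies on rules of length at least $\ell$.

Let $\mu_n$ be the joint distribution of $n$ independent copies of $Y$.  Our
main result is the following lower bound.

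\begin{theorem} Suppose that no even cumulant of $X$ vanishes, and that $Y$ is
centered and not $X$-special.  Then there are $\delta > 0$ and $t_0 \ge 1$,
depending only on $X$ and $Y$, with the following property.  If $t$ is a
positive multiple of $t_0$, then every code formula of degree $t$ for $\mu_n$
of length at least $\ell \ge 1$ has size at least
$$c\,n^{t/2}\ell^{\delta t},$$
where $c > 0$ depends only on $X$, $Y$, and $t$.
\label{th:main} \end{theorem}

The hypothesis on $X$ holds when $X$ is Bernoulli, and more generally when it
is uniform on an arithmetic progression \cite[proof of Lemma 2]{K:moments}.
Other degrees $t$ can be rounded down to a multiple of $t_0$.  In the opposite
direction, if $m$ signs match $t$ moments of $Y$, then a single BCH rule of
length $mn$ is a formula for $\mu_n$ of size $O(n^{\lfloor t/2 \rfloor})$
\cite[Theorems 1.1 and 1.2]{K:cubature}.  Thus:

\begin{corollary} A centered variable $Y$ is special if and only if, for every
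$t$, the measures $\mu_n$ have binary code formulas of degree $t$ whose size
is $O(n^{\lfloor t/2 \rfloor})$ and whose length tends to infinity with $n$.
\label{c:iff} \end{corollary}

For the classical regions the exponents are explicit.

\begin{theorem} Let $X$ be Bernoulli, and consider a code formula of degree
$t$ and length at least $\ell \ge 1$.
\begin{enumerate}
\item For the Gaussian measure, the sphere, or the ball in $\R^n$, its size is
at least $c_t\,n^{t/2}\ell^{t/8}$ when $8 \mid t$.
\item For the simplex with $n$ vertices, its size is at least
$c_t\,n^{t/2}\ell^{t/6}$ when $12 \mid t$.
\end{enumerate}
\label{th:sphere} \end{theorem}

In particular, binary codes of length about $n$ cannot give spherical designs
of these strengths with size below the order $n^{5t/8}$.  We emphasize that
these are lower bounds for code formulas.  The larger question is whether
arbitrary positive formulas on the sphere or the simplex can attain Stroud's
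order in every degree, and we have not been able to settle it.

The tools in the proofs are classical.  \lem{l:limit} is the familiar
compactness argument in which small coefficients merge into a Gaussian;
compare \cite{OV}.  \lem{l:rao} is Rao's bound \cite{Rao}. \lem{l:weight}
adapts the Christoffel function bound on the weight of one node \cite{Szego}
to a whole piece of a formula.

\section{The proofs}
\label{s:proof}

We write $\kappa_k$ for the $k$th cumulant.  The first $t$ cumulants and the
first $t$ moments determine each other, and
\eq{e:add}{\kappa_k\Bigl(\sum_j a_jX_j\Bigr) = \kappa_k(X)\sum_j a_j^k.}
We will use one standard inequality.  If $d_1,\ldots,d_m$ are martingale
differences and $p \ge 2$, then Burkholder's inequality \cite{Burkholder} and
the triangle inequality in $L^{p/2}$ give
\eq{e:burk}{\Bigl\|\sum_i d_i\Bigr\|_p^2 \le C_p\sum_i \|d_i\|_p^2.}
In particular, the series in \eqref{e:form} converges in every $L^p$ with
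$p < \infty$.  Its cumulants are therefore also given by \eqref{e:add} when
$k \ge 2$, while the term $\sigma G$ adds $\sigma^2$ to $\kappa_2$ and changes
nothing else.

\begin{lemma} Let $Y$ be centered, and let $\tX^{(1)},\tX^{(2)},\ldots$ be
finite linear combinations of the $X_j$ such that
$\kappa_k(\tX^{(i)}) \to \kappa_k(Y)$ for every $k \ge 2$.  Then $Y$ has the
moments of a variable of the form \eqref{e:form}, with no restriction on
$\sigma$.
\label{l:limit} \end{lemma}

\begin{proof} List the coefficients $a_j^{(i)}$ of $\tX^{(i)}$ in decreasing
order of absolute value, followed by zeroes.  The sums of their squares
converge to $\Var Y$, so $|a_j^{(i)}| \le Cj^{-1/2}$.  Pass to a subsequence
in which $a_j^{(i)} \to a_j$ for each $j$.  When $k \ge 3$, dominated
convergence gives
$$\kappa_k(Y) = \kappa_k(X)\sum_j a_j^k.$$
By Fatou's lemma, we can let $\sigma^2 = \Var Y - \sum_j a_j^2 \ge 0$.
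\end{proof}

\begin{proof}[Proof of \thm{th:class}] Suppose that $Y$ is $X$-special.  By
\lem{l:limit} it has the moments of \eqref{e:form}.  We assume that only
finitely many $a_j$ are non-zero, and we will show that $\sigma = 0$.

Infinitely many even cumulants of $X$ are non-zero.  For otherwise the moment
series of $X_1-X_2$ would be the exponential of a polynomial.  This variable
would then be Gaussian by Marcinkiewicz's theorem, and so would $X$ by
Cram\'er's theorem \cite{Lukacs}.

Let $b_1,\ldots,b_m$ be the distinct non-zero values of $a_j^2$.  Choose a set
$S$ of $2m+1$ integers $k \ge 2$ with $\kappa_{2k}(X) \ne 0$.  Some non-zero
polynomial $P$ with exponents in $S$ has a double zero at each $b_i$.  By
Descartes' rule of signs, this accounts for all of its positive zeroes with
multiplicity.  We can thus take $P$ to be positive elsewhere on $(0,\infty)$.
The same rule shows that any $m$ of these monomials are linearly independent
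on $\{b_1,\ldots,b_m\}$, so some polynomial $Q$ with exponents in $S$
satisfies $Q(b_i) = b_i$ for all $i$.

Now let $\sum_j c_jX_j$ match $Y$ up to order $2\max S$.  Then
$\sum_j c_j^{2k} = \sum_j a_j^{2k}$ for all $k \in S$, whence
$$\sum_j P(c_j^2) = \sum_j P(a_j^2) = 0.$$
So every non-zero $c_j^2$ is one of the $b_i$, and
$$\Var Y = \sum_j c_j^2 = \sum_j Q(c_j^2) = \sum_j Q(a_j^2) = \sum_j a_j^2.$$
This says that $\sigma = 0$.

For the converse, the only case to check is that infinitely many $a_j$ are
non-zero.  They tend to 0, so given $t \ge 2$ we can renumber them to make
$a_1,\ldots,a_{t-1}$ distinct and non-zero.  The map
$$(c_1,\ldots,c_{t-1}) \mapsto \Bigl(\sum_{j<t} c_j^k\Bigr)_{2 \le k \le t}$$
is open at $(a_1,\ldots,a_{t-1})$, because its Jacobian there is a non-zero
multiple of a Vandermonde determinant.  Discard the $a_j$ with $j > N$, and
replace $\sigma G$ by $N$ new summands with coefficient $\sigma/\sqrt{N}$.
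This changes each required power sum by an amount that tends to 0 as $N \to
\infty$.  When $N$ is large, we can undo the change by moving
$a_1,\ldots,a_{t-1}$.
\end{proof}

For example, if $X$ is Bernoulli and $Y = G+X$, then we can take
$$P(b) = b^2(b-1)^2 \qquad Q(b) = b^2.$$
Thus no Bernoulli sum matches eight moments of $Y$.

\begin{proof}[Proof of \cor{c:rare}] When $X$ is Bernoulli, the variable
\eqref{e:form} is sub-Gaussian and is determined by its moments.  If it is
bounded, then $\sigma = 0$.  If it is also non-constant, then its Fourier
transform has a factor $\cos(a\omega)$ with $a > 0$, and so vanishes at all
odd multiples of $\pi/2a$.

The set in the first claim is closed by \lem{l:limit} and a diagonal argument.
Every even density is an $L^1$ limit of densities
$f = (1-\epsilon)g+\epsilon h$, where $\epsilon > 0$, the even density $g$ is
smooth with compact support in $(-1,1)$, and
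$$h(x) = \frac32(1-|x|)^2 \qquad
    \widehat{h}(\omega) = \frac{6(\omega-\sin\omega)}{\omega^3}.$$
Since $\widehat{g}$ decays faster than any power, $\widehat{f}(\omega) > 0$
for large $\omega$.  Hence $f$ is not special.

In the second claim, symmetry forces $\alpha = \beta$.  The Fourier transform
is then a multiple of $\omega^{-\nu}J_\nu(\omega)$ with
$\nu = \alpha+\frac12 > -\frac12$.  Hankel's expansion \cite[\S9.2]{AS} is
$$\sqrt{\frac{\pi\omega}2}\,J_\nu(\omega) = \cos\theta
    - \frac{4\nu^2-1}{8\omega}\sin\theta + O(\omega^{-2}),$$
where $\theta = \omega-\nu\pi/2-\pi/4$.  Suppose that it vanishes along an
infinite arithmetic progression.  There $e^{2i\theta}$ is a geometric sequence
on the unit circle which converges to $-1$, so it is constant.  Thus
$\cos\theta = 0$ along the progression, which forces $4\nu^2 = 1$ and
$\alpha = 0$.

In the third claim, the proof of \lem{l:limit} applies to vector coefficients
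ordered by length.  It shows that a uniform point of the centered body $K$ is
distributed as $\sum_j X_jv_j$, where the $v_j$ necessarily span $\R^d$.
Choose linear coordinates in which a given $v_j \ne 0$ is the last basis
vector.  The Fourier transform of $K$ vanishes on the hyperplane
$\omega_d = \pi/2$.  Therefore $e^{i\pi x_d/2}$ integrates to zero on almost
every chord parallel to $v_j$, and the length of such a chord is a multiple of
4.  By continuity, all chords in this direction through the interior of $K$
have the same length.  The upper and lower boundaries of $K$ are then a
concave and a convex function with constant difference, so both are affine.
Thus $K$ is affinely a prism $K' \times [0,1]$ with axis $v_j$.

A direction parallel to neither the axis nor the base has arbitrarily short
chords near a suitable point of the rim.  So the remaining directions $v_i$
lie in the base.  They span it, and $K'$ has chords of constant length in each
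of them.  By induction on $d$, $K$ is a parallelepiped.
\end{proof}

We turn to cubature.  We can assume that $Y$ has mean 0 and variance 1.  From
now on, $c$ and $C$ are positive constants that depend only on $X$, $Y$, and
$t$.  The plan is to show that each rule in a code formula has many points but
little weight.

\begin{lemma} If $t$ is even, then a code rule of strength $t$ and length
$\ell \ge 1$ has size at least $c\,\ell^{t/2}$.
\label{l:rao} \end{lemma}

\begin{proof} The square-free monomials in $\xi$ of degree at most $t/2$ are
orthonormal, and there are at least $c\,\ell^{t/2}$ of them.
\end{proof}

The $j$th cumulant of a random vector $Z \in \R^n$ is a symmetric $j$-tensor.
Let
$$D_j = \kappa_j(Z) - \kappa_j(\mu_n),$$
and let $\|D_j\|^2$ be the sum of the squares of its $n^j$ entries.  If $Z$ is
the code rule \eqref{e:rule}, then $D_1 = v_0$ and
\eq{e:dj}{D_j = \kappa_j(X)\sum_{g=1}^\ell v_g^{\otimes j}
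    - \kappa_j(Y)\sum_{i=1}^n e_i^{\otimes j}}
for $2 \le j \le t$.  The next lemma holds for any $Z$.

\begin{lemma} Suppose that a positive formula of degree $t$ for $\mu_n$ is a
mixture in which the distribution of $Z$ has weight $w > 0$, and let
$$\lambda = w^{-1/t} \ge 1.$$
Let $r \le t$, and suppose that for each $j \le r$, either $2j$ divides $t$ or
$D_j = 0$.  Then
$$\|D_j\| \le C\lambda^j$$
for all $j \le r$.
\label{l:weight} \end{lemma}

\begin{proof} The Appell polynomials of $Y$ are defined by the formal series
$$\frac{e^{ux}}{E[e^{uY}]} = \sum_{k=0}^\infty \frac{A_k(x)u^k}{k!}.$$
Here $A_k$ has degree $k$, $A_0 = 1$, and $E[A_k(Y)] = 0$ when $k \ge 1$.  For
a multi-index $\alpha$, let $A_\alpha(x) = \prod_i A_{\alpha_i}(x_i)$.  We
claim that
\eq{e:chaos}{\Bigl\|\sum_{|\alpha|=j} c_\alpha A_\alpha\Bigr\|_{L^p(\mu_n)}^2
    \le C_{Y,j,p} \sum_{|\alpha|=j} c_\alpha^2}
for $p \ge 2$.  Group the terms by the last index $i$ with $\alpha_i > 0$.
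The $i$th group is
$$d_i = \sum_{k=1}^j A_k(x_i)f_{i,k}(x_1,\ldots,x_{i-1}),$$
where $f_{i,k}$ is a sum of the same type of degree $j-k$.  The $d_i$ are
martingale differences, and by independence
$$\|d_i\|_p \le \sum_{k=1}^j \|A_k(Y)\|_p\,\|f_{i,k}\|_p.$$
So \eqref{e:chaos} follows from \eqref{e:burk} by induction on $j$.

For a tuple $I \in \{1,\ldots,n\}^j$, let $A_I = A_\alpha$, where $\alpha_i$
is the number of times that $i$ occurs in $I$.  Let $T_j$ be the tensor with
entries $T_j(I) = E[A_I(Z)]$, and let
$$f = \sum_I T_j(I)A_I.$$
Then $f$ has degree at most $j$ and $E[f(Z)] = \|T_j\|^2$.  Its coefficients
in \eqref{e:chaos} satisfy $\sum c_\alpha^2 \le j!\,\|T_j\|^2$.  If
$p = t/j$ is an even integer, then $f^p$ is non-negative and the formula
integrates it exactly.  By Jensen's inequality,
$$w\|T_j\|^{2p} \le wE[f(Z)^p] \le \int f^p\,d\mu_n \le C\|T_j\|^p.$$
Thus $\|T_j\| \le C\lambda^j$.

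Finally, the tensors $T_j$ have exponential generating function
$E[e^{u\cdot Z}]/\prod_i E[e^{u_iY}]$, and its logarithm generates the $D_j$.
Hence $T_j-D_j$ is a sum, over the set partitions of $\{1,\ldots,j\}$ with at
least two blocks, of tensor products of lower $D_i$ of total order $j$.  The
norm is multiplicative on tensor products, so the lemma follows by induction
on $j$.
\end{proof}

To illustrate the lemma, let $Y$ be Gaussian and let $Z$ take values in the
cube $\{\pm 1\}^n$.  The polynomial
$$f(x) = \sum_{i=1}^n (x_i^4-6x_i^2+3)$$
equals $-2n$ on the cube, while $\int f^2\,d\mu_n = 24n$.  So in any positive
formula of degree 8, the cube has weight at most $6/n$.  Rotating, stretching,
or projecting a larger cube changes the polynomial that detects it.  The final
lemma shows that, if $Y$ is not special, these operations cannot remove the
penalty without making the code longer.

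Say that a rule is \emph{typical} if $E[|Z|^2] \ge n/2$.

\begin{lemma} Let $X$ and $Y$ be as in \thm{th:main}.  There is an integer
$r \ge 2$, depending only on $X$ and $Y$, with the following property.  Let
$t$ be a multiple of $2\cdot r!$, and suppose that a typical rule of length
$\ell \ge 1$ has weight $\lambda^{-t}$ in a code formula of degree $t$ for
$\mu_n$.  Then
\eq{e:goal}{\lambda^2\ell \ge c\,n\,\ell^{1/2r}.}
\label{l:bound} \end{lemma}

\begin{proof} We will choose $r$ in steps 2 and 3, which treat the two ways in
which $Y$ can fail the criterion of \thm{th:class}.  In either case,
\lem{l:weight} gives $\|D_j\| \le C\lambda^j$ for all $j \le r$.

\Step{1} Suppose that $\ell \le n/4$.  The covariance matrix of $Z$ is
$\Sigma = I + D_2$, and it has rank at most $\ell$.  If $\Pi$ is the
orthogonal projection onto its range, then
$$\trace\Sigma = \trace\Pi + \trace(\Pi D_2) \le \ell + \sqrt{\ell}\,\|D_2\|.$$
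Since the rule is typical,
$$\frac{n}2 \le |v_0|^2 + \trace\Sigma \le \frac{n}4 + C\lambda^2\sqrt{\ell}.$$
Therefore
\eq{e:short}{\lambda^2\ell \ge c\,n\,\ell^{1/2},}
which is stronger than \eqref{e:goal}.

In the remaining steps, $\ell > n/4$.  It suffices to show that
\eq{e:long}{n \le C\lambda^r\ell^{3/4},}
because then
$$\Bigl(\frac{4\lambda^2\ell}{n}\Bigr)^{r/2} \ge \frac{4\lambda^r\ell}{n}
    \ge c\,\ell^{1/4}.$$

\Step{2} Suppose that $Y$ does not have the moments of any variable of the
form \eqref{e:form}.  By \lem{l:limit}, there is an $r$ such that every finite
combination $\tX$ satisfies
$$|\kappa_j(\tX)-\kappa_j(Y)| \ge 1/r$$
for some $2 \le j \le r$.  By \eqref{e:dj}, the diagonal entry
$D_j(i,\ldots,i)$ is this difference for $\tX = \sum_g v_{g,i}X_g$.  Summing
over $i$,
$$\frac{n}{r^2} \le \sum_{j=2}^r \|D_j\|^2 \le C\lambda^{2r}.$$
Thus $n \le C\lambda^r\sqrt{n}$, which implies \eqref{e:long}.

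\Step{3} Otherwise, by \thm{th:class}, $Y$ has the moments of
$$\sigma G + a_1X_1 + \cdots + a_mX_m,$$
where $m \ge 0$, and $\sigma$ and the $a_j$ are non-zero.  In this case each
coordinate of $Z$ can be very close to $Y$, and we will need the off-diagonal
entries of $D_4$ as well.  Let $r = 4m+4$, and let
$$b_{g,i} = v_{g,i}^2 \qquad
    R(b) = b\prod_{j=1}^m\Bigl(1-\frac{b}{a_j^2}\Bigr),$$
where $1 \le g \le \ell$ and $1 \le i \le n$.

For $1 \le k \le 2m+2$, equation \eqref{e:dj} says that
$$\frac{D_{2k}(i,\ldots,i)}{\kappa_{2k}(X)} = \sum_g b_{g,i}^k
    - \sum_j a_j^{2k} - \sigma^2\delta_{k,1}.$$
By the Cauchy--Schwarz inequality, the sum of the left side over $i$ is
$O(\lambda^r\sqrt{n})$.  Both $R$ and $R^2$ vanish at 0 and at each $a_j^2$.
The linear coefficient of $R$ is 1, and that of $R^2$ is 0.  Therefore
\begin{align}
\sum_{g,i} R(b_{g,i}) &= \sigma^2n + O(\lambda^r\sqrt{n}) \label{e:r1} \\
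\sum_{g,i} R(b_{g,i})^2 &= O(\lambda^r\sqrt{n}). \label{e:r2}
\end{align}

For each $g$, choose an index $i(g)$ which maximizes $b_{g,i}$.  By
\eqref{e:r2}, the contribution of these $\ell$ terms to \eqref{e:r1} is at
most
\eq{e:lead}{\sum_g |R(b_{g,i(g)})| \le C\ell^{1/2}\lambda^{r/2}n^{1/4}.}
To estimate the other terms, let
$$\rho_g = \sum_{i \ne i(g)} b_{g,i},$$
and let $B_g$ be the matrix $v_g \otimes v_g$ with its diagonal set to zero.
Then
$$\|B_g\|^2 = \sum_i b_{g,i}\bigl(|v_g|^2-b_{g,i}\bigr) \ge |v_g|^2\rho_g
    \ge \rho_g^2.$$
Consider the entries $(i_1,i_2,i_3,i_4)$ of $D_4$ with $i_1 \ne i_2$ and
$i_3 \ne i_4$.  The second sum in \eqref{e:dj} vanishes there, so they form
the tensor $\kappa_4(X)\sum_g B_g \otimes B_g$.  Hence
$$\sum_g \rho_g^4 \le \sum_{g,h} \langle B_g,B_h\rangle^2
    \le \frac{\|D_4\|^2}{\kappa_4(X)^2} \le C\lambda^8.$$
In particular, if $i \ne i(g)$, then $b_{g,i} \le C\lambda^2$ and so
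$|R(b_{g,i})| \le C\lambda^{2m}b_{g,i}$.  By H\"older's inequality,
\eq{e:rest}{\sum_g\sum_{i \ne i(g)} |R(b_{g,i})|
    \le C\lambda^{2m}\sum_g \rho_g \le C\lambda^{2m+2}\ell^{3/4}.}
Combining \eqref{e:r1}, \eqref{e:lead}, and \eqref{e:rest},
$$\sigma^2n \le C\lambda^r\bigl(n^{1/2} + \ell^{1/2}n^{1/4}
    + \ell^{3/4}\bigr).$$
Since $n < 4\ell$, this implies \eqref{e:long}.
\end{proof}

\begin{proof}[Proof of \thm{th:main}] Take $r$ from \lem{l:bound}, and let
$t_0 = 2\cdot r!$ and $\delta = 1/4r$.  If $n$ is bounded, the theorem follows
from \lem{l:rao}, so we can assume that $n$ is large.

Since $t \ge 4$, the formula correctly evaluates
$$\int \bigl(|x|^2-n\bigr)^2\,d\mu_n = n\Var(Y^2).$$
On a rule that is not typical, the mean of this integrand is at least $n^2/4$.
Such rules therefore have total weight $O(1/n)$, and the typical rules of
length at least $\ell$ have total weight at least $\frac14$.  Suppose that one
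of them has length $\ell'$, size $N$, and weight $w = \lambda^{-t}$.  By
Lemmas~\ref{l:rao} and \ref{l:bound},
\eq{e:ratio}{\frac{N}{w} \ge c\,(\lambda^2\ell')^{t/2}
    \ge c\,n^{t/2}\ell^{\delta t}.}
Multiply by $w$ and sum over these rules.
\end{proof}

\begin{proof}[Proof of \thm{th:sphere}] We first sharpen \eqref{e:goal} for
two product measures.  In both cases, $Z$ is a typical rule of length $\ell$
and weight $\lambda^{-t}$.

Let $Y$ be Gaussian and let $8 \mid t$.  Then $D_3 = 0$, so \lem{l:weight}
applies with $r = 4$.  Since $\kappa_4(X) = -2$ and $\kappa_4(Y) = 0$,
$$4\sum_g |v_g|^8 \le 4\sum_{g,h} (v_g\cdot v_h)^4 = \|D_4\|^2
    \le C\lambda^8.$$
By H\"older's inequality,
\eq{e:gauss}{\frac{n}2 \le |v_0|^2 + \sum_{g=1}^\ell |v_g|^2
    \le C\lambda^2\ell^{3/4}.}
Thus $\lambda^2\ell \ge c\,n\,\ell^{1/4}$, and \eqref{e:ratio} holds with
$\delta = \frac18$.

Now let $Y+1$ be a standard exponential variable and let $12 \mid t$.  Then
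\lem{l:weight} applies with $r = 3$.  Since $\kappa_3(X) = 0$ and
$\kappa_3(Y) = 2$, we have $\|D_3\| = 2\sqrt{n}$, so
$\lambda^2 \ge c\,n^{1/3}$.  This gives
$$\lambda^2\ell \ge c\,n\,\ell^{1/3}$$
when $\ell > n/4$, and \eqref{e:short} gives it when $\ell \le n/4$.  So
\eqref{e:ratio} holds with $\delta = \frac16$.

It remains to transfer these bounds to the other regions.  A standard Gaussian
vector in $\R^n$ can be written as $SV$, where $S > 0$ is independent of $V$.
Here $V$ can be uniform on the sphere, with $S^2$ a chi-square variable with
$n$ degrees of freedom, or uniform on the ball, with $n+2$ degrees of freedom.
Likewise a vector of $n$ independent exponential variables is $SV$, with $V$
uniform on the standard simplex and $S$ a gamma variable.  Replace $V$ by the
given code formula, and replace $S$ by its Gaussian quadrature formula with
$t+1$ points.  The result is a code formula of degree $t$ for the product
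measure (after a translation in the exponential case).  It still has length at
least $\ell$, and its size has grown by a factor of $t+1$.
\end{proof}

\section{Final remarks}

The thinning theorem in \cite{K:cubature} also applies to a sum of independent
vectors $Z_1,\ldots,Z_\ell$, each uniform on $q$ arbitrary points, with a
$q$-ary orthogonal array.  The bound for the sphere in \thm{th:sphere} extends
to such rules when $q \le 4$ and $24 \mid t$.  To see this, note that a
centered variable with at most four equally likely values and variance 1
satisfies $x^2 \le 3$.  It cannot have $x^2 \in \{0,3\}$ throughout, so by
compactness its fourth cumulant is at most some absolute constant
$-\eta < 0$.  Apply this to $u\cdot Z_g$, average over a standard Gaussian
vector $u$, and sum over $g$.  Viewed as an $n^2 \times n^2$ matrix, $D_4$
then has trace at most $-\eta(\trace\Sigma)^2/3\ell$.  It also has rank at
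most $9\ell$.  Therefore
$$\|D_4\| \ge c\,(\trace\Sigma)^2\ell^{-3/2},$$
which is all that was needed for \eqref{e:gauss}.  When $q \ge 5$, the BCH
arrays of length $n$ already have $n^{4t/5-O(1)}$ rows or more.  So a change
of alphabet does not bring BCH formulas for the sphere down to Stroud's order.

The Gaussian fails to be special only narrowly.  By \thm{th:class} and
\cor{c:iff}, the variable $G+\epsilon U$ has equal-weight formulas with
$O(n^{\lfloor t/2 \rfloor})$ points for every $t$ and every $\epsilon > 0$,
while at $\epsilon = 0$ codes of comparable length need $n^{5t/8-O(1)}$
points.  Consequently, any proof that the sphere needs more than Stroud's
order must distinguish the Gaussian from arbitrarily small perturbations of
it.  We do not know whether the restriction to code formulas can be removed:

\begin{question} Is there a $\delta > 0$ such that, for all large $t$, every
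positive cubature formula of degree $t$ on the sphere in $\R^n$ has
$\Omega(n^{(1/2+\delta)t})$ points?
\end{question}

\end{document}
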